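\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\M}{\mathbf M}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CM}{\mathcal M}
\newcommand{\Tp}{\mathcal T}
\newcommand{\D}{\mathsf D}
\newcommand{\E}{\mathsf E}
\newcommand{\PF}{\mathsf P}
\newcommand{\PG}{\mathsf P_\Gamma}
\newcommand{\ISP}{\mathbb{ISP}}
\newcommand{\V}{\mathbb V}
\newcommand{\ego}[1]{\smash{\underset{\sim}{\mathbf #1}}}
\newcommand{\KT}{\ego K}
\newcommand{\MT}{\ego M}
\newcommand{\NT}{\ego N}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\leq}{\leqslant}
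\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Natural dualities for product algebras]{Natural dualities for product algebras: transfer without coordinate permutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Duality Transfer Theorem of Cabrer and Priestley carries a natural duality from an algebra $\N$ to an algebra on $N\times N$ whose operations are pairs of terms of $\N$. It assumes a term which swaps the coordinates, and rests on an equivalence of categories. This paper determines what survives when both are given up. For compact $\N$ and any number of coordinates, a strong duality with a total alter ego transfers, explicitly, to every such algebra whose terms include the coordinatewise operations and a merging operation. Dualisability transfers to all these algebras if and only if subalgebras in $\ISP(\N)$ are closed in the weak topology, and a single algebra on $N\times N$ serves as a test. For finite $\N$ in a congruence modular variety we turn this into a structural characterisation, under which merging too is unnecessary and the dualities can be taken to be strong. A finite group qualifies exactly when it is abelian. Finally we obtain multisorted strong dualities for the varieties generated by product algebras.
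\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many algebras arising in logic consist of pairs drawn from a simpler algebra, with operations given by pairs of terms. Bilattices are the best-known instance. Cabrer and Priestley \cite{prod} formalised this construction, writing $\PG(\N)$ for the algebra on $N\times N$ defined by a set $\Gamma$ of pairs of terms. Their Duality Transfer Theorem \cite[Theorem~3.1]{CP} states that if $\NT$ dualises $\N$ then $\NT^2$ dualises $\PG(\N)$, and that full and strong dualities transfer likewise. Their alter egos are \emph{total}, that is, without partial operations. They impose three conditions on $\Gamma$: the operations of $\N$ can be recovered (L), two pairs can be merged (M), and the coordinates can be permuted (P).

Together these conditions make $\PG(\N)$ term-equivalent to the matrix square of $\N$, so that the two prevarieties are equivalent as categories (compare \cite{McK}). A companion result \cite[Theorem~6.3]{CP} treats the opposite extreme, in which the coordinates do not interact. Between the extremes lie, for example, pre-bilattices with a conflation but no negation, and algebras with a distinguished subalgebra. Here there is in general no equivalence along which to carry a duality.

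In this paper we remove (P), and allow any number of coordinates. We keep (L) in the form it takes in both theorems of \cite{CP}: the direct power of $\N$ is a term reduct of $\PG(\N)$. We call this condition (R). Our Strong Transfer Theorem (Theorem~\ref{thm:strong}) shows that (R) and (M) suffice to transfer every strong duality of the kind considered in \cite{CP}. The alter ego is explicit, and reduces to $\NT^2$ when (P) holds. For dualities in general there is an obstruction, which we identify exactly, both for each individual $\Gamma$ (Theorem~\ref{thm:criterion}) and for all $\Gamma$ at once (Theorem~\ref{thm:test}). Section~\ref{sec:ex} gives applications and shows that the hypotheses are needed.

Section~\ref{sec:cm} solves the transfer problem for a finite algebra $\N$ in a congruence modular variety. Let $\beta$ be the least congruence with $\N/\beta$ abelian. Theorem~\ref{thm:cm} gives a dichotomy. If some term is a near-unanimity operation on every $\beta$-block and $\N\times\N/\beta\in\ISP(\N)$, then every $\PG(\N)$ satisfying (R) alone is strongly dualisable. Otherwise one specific algebra on $N\times N$, satisfying (R) and (M), is not dualisable at all. Section~\ref{sec:var} passes from the prevariety generated by $\PG(\N)$ to the variety, which without (P) may be larger.

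We should say how our methods relate to earlier work. The transfer theorems in \cite{DWi,GH} change the generator but keep the quasivariety. The duality half of Theorem~\ref{thm:strong} is a coordinatewise use of the piggyback method of Davey and Werner \cite{DWpig}, as developed for compact generators by Davey, Haviar and Priestley \cite{pig}. The strong duality theorems of \cite{pig} use one carrier map and total structures, whereas we use several carriers and partial operations.

The sufficiency half of Theorem~\ref{thm:cm} contains the strong dualisability of finite algebras with a near-unanimity term \cite[Chapter~3]{CD} and of finite affine algebras, the latter due to Bentz, Gillibert and Sequeira \cite{BGS}. As regards plain dualisability it overlaps with the results of Kearnes, Szendrei and Meredith \cite{KS,KMS}, and for that part we claim only a short proof. Our condition on $\N\times\N/\beta$ plays the role of their split centraliser condition. The necessity half adapts the way in which Davey, Heindorf and McKenzie \cite{DHM} extract near-unanimity terms.

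\section{Product algebras and natural dualities recalled}\label{sec:prelim}

Algebras are non-empty, and prevarieties contain the one-element algebras. A \emph{compact algebra} carries a compact Hausdorff topology $\Tp$ for which its operations are continuous. Every finite algebra is one. Throughout, $\N$ is a compact algebra in a language $\Sigma$, and $\CB=\ISP(\N)$.

Fix $k\geq1$. Let $\Gamma$ be a set of $k$-tuples of $\Sigma$-terms, where the terms in any one tuple have a common arity of the form $kn$. For a $\Sigma$-algebra $\B$, such a tuple defines an $n$-ary operation on $B^k$, and $\PG(\B)$ denotes the resulting $\Gamma$-algebra. A homomorphism $y$ induces a homomorphism $\PF y$, acting as $y$ in each coordinate. The functor $\PG$ preserves products, embeddings and surjections. We put
\[
\M=\PG(\N),\qquad \CA=\ISP(\M).
\]
Thus $\M$ is compact and, up to isomorphism, $\CA$ consists of the subalgebras of the algebras $\PG(\B)$ with $\B\in\CB$. We generally use subscripts for coordinates and superscripts for members of a list. Our two conditions are these.
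\begin{itemize}
\item[(R)] Each basic operation of the direct power $\N^k$ is a term operation of $\M$.
\item[(M)] The map $v(a^1,\dots,a^k)=(a^1_1,\dots,a^k_k)$ is a term operation of $\M$.
\end{itemize}
The terms witnessing them act in the same way on every $\PG(\B)$ with $\B\in\CB$.

In \cite{CP}, where $k=2$, condition (M) is combined with (L) and one of (P), (D).
\begin{itemize}
\item[(L)] For $f\in\Sigma$ and $i\in\{1,2\}$ there is a $\Gamma$-term $t^i$ such that the $i$th coordinate of $t^i((a^1,a^1),\dots,(a^n,a^n))$ is always $f(a^1,\dots,a^n)$.
\item[(P)] The swap $(a,b)\mapsto(b,a)$ is a term operation of $\M$.
\item[(D)] In each member of $\Gamma$, the $i$th term involves only $i$th coordinates.
\end{itemize}
Either combination implies (R). Under (D), the term $v(t^1,t^2)$ induces $f$ coordinatewise. Under (P), the maps $a\mapsto(a_i,a_i)$ are term operations, and we apply the $i$th of them to the arguments of $t^i$ before merging. Without (P) or (D), condition (L) is too weak for our purposes (Example~\ref{ex:L}).

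The operation $v$ is a diagonal operation in the sense of P\l onka \cite{Pl}, and the following decomposition is standard.

\begin{lem}\label{lem:coord}
Assume {\upshape(R)} and {\upshape(M)}, and let $\A\leq\PG(\B)$ with $\B\in\CB$. Then $A=A_1\times\dots\times A_k$ for subalgebras $\A_i$ of $\B$. Each homomorphism $x\colon\A\to\M$ has the form $x_1\times\dots\times x_k$ for homomorphisms $x_i\colon\A_i\to\N$.
\end{lem}

\begin{proof}
Being closed under $v$, the set $A$ is the product of its projections. If $a_i=b_i$ then $a=v(a,\dots,b,\dots,a)$, with $b$ in position $i$, and applying $x$ gives $x(a)_i=x(b)_i$. So the maps $x_i$ exist. By (R), the $A_i$ are subuniverses and the $x_i$ are homomorphisms.
\end{proof}

We now recall the duality theory we need; see \cite{CD,pig}. An \emph{alter ego} of a compact algebra $\K$ is a structure $\KT=(K;G,H,R,\Tp)$ of the following kind. The members of $R$ are closed subalgebras of finite powers of $\K$, those of $H$ are continuous homomorphisms from such subalgebras into $\K$, and those of $G$ are continuous homomorphisms $\K^n\to\K$ with $n\geq0$. We call such relations and (partial) operations \emph{compatible}. The alter ego is \emph{total} if $H=\varnothing$, and of \emph{finite type} if $G\cup H\cup R$ is finite. The dual category consists of the isomorphic copies of closed substructures of non-zero powers of $\KT$. It includes the empty structure when there are no nullary operations.

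For $\A\in\ISP(\K)$ we have the closed substructure $\D(\A)=\Hom(\A,\K)$ of $\KT^A$. For $X$ in the dual category, the morphisms $X\to\KT$ form a subalgebra $\E(X)$ of $\K^X$. The language of $\A$ will always make clear which $\K$ is meant. We say that $\KT$ \emph{dualises} $\K$ if every morphism $\D(\A)\to\KT$ is an \emph{evaluation} $x\mapsto x(a)$ with $a\in A$. The duality is \emph{full} if also each natural map $X\to\D\E(X)$ is an isomorphism. It is \emph{strong} if it is full and $\KT$ is injective in the dual category.

Call a map $\D(\A)\to K$ \emph{approximable} if it is a pointwise limit of evaluations. For finite $\K$ this means that it agrees with an evaluation on each finite set. The next lemma is well known for finite algebras \cite[Chapters~2 and~3]{CD}. We include a proof to cover the compact case.

\begin{lem}\label{lem:basic}
Let $\K$ be a compact algebra.
\begin{itemize}
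\item[(a)] $\K$ is dualisable if and only if, for all $\A\in\ISP(\K)$, every continuous approximable map $\D(\A)\to K$ is an evaluation.
\item[(b)] A dualising alter ego $\KT$ yields a strong duality if and only if, for all $\A\in\ISP(\K)$, no proper closed substructure of $\D(\A)$ separates the points of $A$.
\end{itemize}
\end{lem}

\begin{proof}
(a) An approximable map preserves every closed subalgebra of a finite power of $\K$, including the graphs of compatible operations. If continuous, it is therefore a morphism for any alter ego. Conversely, take the alter ego with all compatible relations. A morphism $\alpha$ sends any $x^1,\dots,x^n\in\D(\A)$ into the closure of the image of $(x^1,\dots,x^n)\colon\A\to\K^n$. So $\alpha$ is approximable.

(b) Let the duality be strong and let $X$ be a separating closed substructure of $\D(\A)$. The natural map $\A\to\E(X)$ is one-to-one, and it is onto by injectivity and duality. By fullness, every homomorphism $\A\to\K$ then belongs to $X$.

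For the converse, let $X$ be a closed substructure of $\KT^S$, and let $\A\leq\K^X$ be generated by the projections $\pi_s$ ($s\in S$). The map $\rho\colon h\mapsto(h(\pi_s))_{s\in S}$ is a one-to-one morphism $\D(\A)\to\KT^S$. Its composite with the natural morphism $\varepsilon\colon X\to\D(\A)$ is the inclusion. Hence $\varepsilon(X)=\rho^{-1}(X)$ is a closed substructure of $\D(\A)$. It separates points, so $\varepsilon$ is an isomorphism. Duality gives $\E(X)=\A$, whence fullness. Moreover every morphism $X\to\KT$ is the restriction of a term function, and so extends to $\KT^S$. This gives injectivity.
\end{proof}

\section{Duality transfer without permutation}\label{sec:transfer}

We begin with strong dualities. Assume (R) and (M), and let $\NT=(N;G,R,\Tp)$ be a total alter ego of $\N$. For $r\subseteq N^n$ and $i\leq k$ put
\[
r^{(i)}=\{\,(a^1,\dots,a^n)\in M^n\mid(a^1_i,\dots,a^n_i)\in r\,\}.
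\]
We define $\MT=(M;G',H',R',\Tp)$ as follows:
\begin{itemize}
\item $G'$ consists of the operations in $G$, acting coordinatewise;
\item $H'$ consists of the restrictions of $v$ to those closed subalgebras of $\M^k$ on which it is a homomorphism;
\item $R'$ consists of the subalgebras of $\M^n$ which are maximal among those contained in $r^{(i)}$, for $i\leq k$ and $r$ an $n$-ary member of $R\cup\{=\}$.
\end{itemize}
Since $r^{(i)}$ is closed and the closure of a subalgebra is a subalgebra, the members of $R'$ are closed. So $\MT$ is an alter ego of $\M$.

\begin{lem}\label{lem:lift}
Assume in addition that $\NT$ strongly dualises $\N$. Let $\A\in\CA$, and let $X$ be a closed subset of $\D(\A)$ which separates points and is closed under $G'$. Then $x\mapsto x_i$ maps $X$ onto $\D(\A_i)$, for each $i$.
\end{lem}

\begin{proof}
The image is compact and closed under $G$. As $\NT$ is total, it is a closed substructure of $\D(\A_i)$. It separates the points of $A_i$, because $X$ separates elements of $A$ which differ only in coordinate $i$. Now apply Lemma~\ref{lem:basic}(b).
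\end{proof}

\begin{thm}[Strong Transfer Theorem]\label{thm:strong}
Let $\N$ be a compact algebra which is strongly dualised by a total alter ego $\NT$, and let $\Gamma$ satisfy {\upshape(R)} and {\upshape(M)}. Then $\MT$ strongly dualises $\PG(\N)$. If $N$ is finite and $\NT$ is of finite type, then $\MT$ is of finite type.
\end{thm}

\begin{proof}
Let $\A\in\CA$, let $\alpha\colon\D(\A)\to\MT$ be a morphism, and fix $i$. Suppose that $x^1,\dots,x^n\in\D(\A)$ and that $x^1_i,\dots,x^n_i$ are related by some $r\in R\cup\{=\}$. The image of $(x^1,\dots,x^n)$ is a subalgebra contained in $r^{(i)}$, so by Zorn's Lemma it lies in a maximal one. Since $\alpha$ preserves the latter,
\begin{equation}\label{eq:pig}
(\alpha(x^1)_i,\dots,\alpha(x^n)_i)\in r.
\end{equation}
By Lemma~\ref{lem:lift}, the map $x\mapsto x_i$ from $\D(\A)$ to $\D(\A_i)$ is onto. Taking $r$ to be equality in \eqref{eq:pig}, we may define $\alpha_i\colon\D(\A_i)\to N$ by $\alpha_i(x_i)=\alpha(x)_i$. This map is continuous, because a continuous surjection between compact Hausdorff spaces is a quotient map. It preserves $R$ by \eqref{eq:pig}, and $G$ because $\alpha$ preserves $G'$. Hence $\alpha_i$ is evaluation at some $a_i\in A_i$. By Lemma~\ref{lem:coord}, $a=(a_1,\dots,a_k)$ belongs to $A$ and $\alpha$ is evaluation at $a$. So $\MT$ dualises $\M$.

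Now let $X$ be a separating closed substructure of $\D(\A)$ and let $h\in\D(\A)$. Lemma~\ref{lem:lift} supplies $x^1,\dots,x^k\in X$ with $x^i_i=h_i$ for each $i$. Then $h=v\circ(x^1,\dots,x^k)$. Since $h$ is a homomorphism, $v$ is a homomorphism on the image of $(x^1,\dots,x^k)$, and by continuity on its closure. Thus $h$ is obtained from members of $X$ by an operation in $H'$, and $h\in X$. By Lemma~\ref{lem:basic}(b) the duality is strong. The last assertion is clear.
\end{proof}

Suppose that $k=2$ and (P) holds. Every subalgebra of $\M^n$ then has the form $s\times s$, so $R'$ consists of equality and the relations of $\NT^2$. Also $v$ commutes with the swap only on the diagonal of $M^2$, so the members of $H'$ are restrictions of a projection. They play no part in the proof and may be deleted. We recover the strong duality of \cite[Theorem~3.1]{CP}. In all other cases extra structure is unavoidable: the swap is an endomorphism of $\NT^2$, so it is a term operation if $\NT^2$ dualises $\M$.

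We turn to arbitrary dualities. Give each $\B\in\CB$ its \emph{weak topology}, the coarsest for which all homomorphisms $\B\to\N$ are continuous, and give its finite powers the product topology. Call $\B$ an \emph{envelope} of $\A$ if $\A\leq\PG(\B)$ and $y\mapsto\PF y|_A$ is a bijection from $\D(\B)$ onto $\D(\A)$. By compactness this bijection is a homeomorphism.

Up to isomorphism, every $\A\in\CA$ has an envelope. Indeed, let $\B\leq\N^{\D(\A)}$ be generated by the maps $\hat a_i\colon x\mapsto x(a)_i$, and identify $a$ with $(\hat a_1,\dots,\hat a_k)$. Each $x\in\D(\A)$ is induced by the $x$th projection. It is induced by no other member of $\D(\B)$, since the $\hat a_i$ generate $\B$.

\begin{thm}[Dualisability Criterion]\label{thm:criterion}
Let $\N$ be a compact algebra and let $\Gamma$ satisfy {\upshape(R)}. The following are equivalent:
\begin{itemize}
\item[(i)] $\PG(\N)$ is dualisable;
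\item[(ii)] $\N$ is dualisable, and $A$ is closed in $B^k$ whenever $\B$ is an envelope of $\A$;
\item[(iii)] $\N$ is dualisable, and each $\A\in\CA$ has an envelope $\B$ with $A$ closed in $B^k$.
\end{itemize}
\end{thm}

\begin{proof}
We use Lemma~\ref{lem:basic}(a) throughout. Assume (i). Let $\B\in\CB$ and let $\alpha\colon\D(\B)\to N$ be continuous and approximable. For $x\in\D(\PG(\B))$, the maps $y_{x,i}\colon b\mapsto x(b,\dots,b)_i$ lie in $\D(\B)$, by (R). Put $\alpha'(x)=(\alpha(y_{x,1}),\dots,\alpha(y_{x,k}))$. This map is continuous, and it is a limit of evaluations at diagonal elements. So it is evaluation at some $(b_1,\dots,b_k)$. Taking $x=\PF y$ gives $\alpha(y)=y(b_1)$. Hence $\N$ is dualisable.

Next let $\B$ be an envelope of $\A$, and let $b$ lie in the closure of $A$. The map $\PF y|_A\mapsto\PF y(b)$ is continuous and approximable on $\D(\A)$. It is therefore evaluation at some $a\in A$, and $a=b$ because $\D(\B)$ separates points. This proves (ii), which implies (iii).

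Assume (iii), take $\A$ and $\B$ as there, and let $\alpha\colon\D(\A)\to M$ be continuous and approximable. Each map $y\mapsto\alpha(\PF y|_A)_i$ is continuous and approximable on $\D(\B)$, so is evaluation at some $b_i\in B$. Approximability of $\alpha$ says that $b=(b_1,\dots,b_k)$ is in the closure of $A$. So $b\in A$, and $\alpha$ is evaluation at $b$.
\end{proof}

Under (L), (M) and (P) we have $A=A_1\times A_1$ and $\A_1$ is an envelope of $\A$. This explains why no closure condition appears in \cite{CP}.

We can now describe the base algebras for which transfer always succeeds. Say that $\CB$ \emph{has closed subalgebras} if every subalgebra of every $\B\in\CB$ is closed in $B$. This is the analogue for $\CB$ of subgroup separability. For $n\geq1$ take $k=n+1$, and write $k$-tuples as $(a,b)$ with $a$ an $n$-tuple. Let $\Gamma_n$ consist of the coordinatewise operations from $\Sigma$ together with
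\[
u((a,b),(a',b'))=(a,b'),\qquad c_i(a,b)=(a,a_i)\quad(1\leq i\leq n).
\]
Each $\Gamma_n$ satisfies (R), and $\Gamma_1$ satisfies (M) as well.

\begin{thm}[Test Algebra Theorem]\label{thm:test}
For a compact algebra $\N$, the following are equivalent:
\begin{itemize}
\item[(i)] $\PG(\N)$ is dualisable for every $k$ and every $\Gamma$ satisfying {\upshape(R)} and {\upshape(M)};
\item[(ii)] $\PF_{\Gamma_1}(\N)$ is dualisable;
\item[(iii)] $\N$ is dualisable and $\CB$ has closed subalgebras.
\end{itemize}
Moreover, $\PG(\N)$ is dualisable for every $\Gamma$ satisfying {\upshape(R)} if and only if $\N$ is dualisable and, for all $\B\in\CB$ and all $n$, each subalgebra of $\B^n$ is closed in the product topology.
\end{thm}

\begin{proof}
Let $\B\in\CB$ and $\C\leq\B^n$. Then $A=C\times B$ is a subuniverse of $\PF_{\Gamma_n}(\B)$. A homomorphism $x\colon\A\to\PF_{\Gamma_n}(\N)$ preserves $u$, so $x(a,b)=(x'(a),y(b))$ for unique maps $x'$ and $y$. By (R) we have $y\in\D(\B)$. Preservation of $c_i$ gives $x'(a)_i=y(a_i)$. Hence $\B$ is an envelope of $\A$. By Theorem~\ref{thm:criterion}, if $\PF_{\Gamma_n}(\N)$ is dualisable then $\N$ is dualisable and $C$ is closed. This proves (ii)$\Rightarrow$(iii) and the necessity in the last assertion.

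Under (R), a subalgebra of $\PG(\B)$ is a subalgebra of $\B^k$. Under (R) and (M), it is a product of subalgebras of $\B$. So Theorem~\ref{thm:criterion} also gives the sufficiency and (iii)$\Rightarrow$(i). Finally, (ii) is a case of (i).
\end{proof}

In particular, a strong duality with a total alter ego forces $\CB$ to have closed subalgebras. We do not know whether a full duality with a total alter ego does so. For dualities which are full but not strong, we make no claim about the transfer of fullness beyond that in \cite{CP}.

\section{Examples of transfer and of its failure}\label{sec:ex}

Our first two examples satisfy neither (P) nor (D).

\begin{ex}[Algebras with a distinguished subalgebra]
For $\Gamma_1$, the members of $\CA$ are the algebras $C\times B$ with $\C\leq\B\in\CB$. The relations in $R'$ are $r\times r$ and $r^{(1)}$, for $r\in R\cup\{=\}$. The operation $v$ commutes with $c_1$ only where its arguments have equal first coordinates, and there it is a projection. So any total $\NT$ which strongly dualises $\N$ gives a total strong duality for the category of pairs $\C\leq\B$: add the relations $r^{(1)}$ to $\NT^2$. For Boolean algebras, say, $\CA$ is not equivalent to $\CB$, since the inclusion of $C\times B$ in $B\times B$ is both monic and epic.
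\end{ex}

\begin{ex}[Conflation without negation]
The variety of Ockham algebras is generated as a prevariety by the compact algebra $\N$ of infinite binary sequences, in which ${\sim}$ is the left shift followed by complementation. It has a strong duality with a total alter ego, due to Goldberg; see \cite{pig}. Let $\Gamma$ consist of the operations of the bounded product pre-bilattice, the map $(a,b)\mapsto({\sim}a,{\sim}b)$, and the conflation $(a,b)\mapsto({\sim}b,{\sim}a)$. Then (R) holds, and the pre-bilattice operations give (M) \cite[Section~4]{prod}. Condition (P) fails, since the initial entry of the first coordinate of a term never depends on the initial entries of second coordinates. Theorem~\ref{thm:strong} gives a strong duality for $\ISP(\PG(\N))$, whose generator is infinite.
\end{ex}

We next show that (M) cannot be dropped from Theorem~\ref{thm:strong}, even if (P) is restored.

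\begin{ex}\label{ex:M}
Let $\N$ be the semigroup on $\{0,1\}^2$ with $(a,b)(c,d)=(a\wedge c,0)$. For $\B\in\CB$, the set $S$ of products is a semilattice, onto which $b\mapsto b^2$ retracts $\B$. Put $W=B\setminus S$. The homomorphisms $\B\to\N$ are exactly the maps
\[
(\sigma,U)\colon b\mapsto(\sigma(b^2),\chi_U(b)),
\]
where $\sigma\colon S\to(\{0,1\};\wedge)$ is a homomorphism and $\chi_U$ is the characteristic function of a set $U\subseteq W$. The two-element semilattice is injective among semilattices, so $\N$ is injective in $\CB$.

To see that $\N$ is dualisable, let $\alpha$ be continuous and approximable on $\D(\B)$. The second coordinate of $\alpha(\sigma,U)$ is a function $\lambda(U)$ of $U$ alone, and $\lambda$ preserves finite joins. If $\lambda(W)=1$, continuity gives $w\in W$ with $\lambda(\{w\})=1$. Only evaluation at $w$ agrees with $\alpha$ at a point $(\sigma,\{w\})$, so $\alpha$ is this evaluation. If $\lambda(W)=0$, we adjoin a point $(\sigma,W)$ to any finite set and see that $\alpha$ is approximable by elements of $S$. It is then an evaluation, because the two-element semilattice is dualisable \cite[Section~4.4]{CD}.

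Take the alter ego with all compatible relations and total operations. Let $X$ be a separating closed substructure of $\D(\B)$ and let $h\in\D(\B)$. Any finite subalgebra of $\B$ is separated by some $x^1,\dots,x^n\in X$. By injectivity, $h$ agrees on it with $g(x^1,\dots,x^n)$ for some $g\colon\N^n\to\N$. As $\B$ is locally finite and $X$ is closed, $h\in X$. So this total alter ego strongly dualises $\N$.

Let $k=2$, and let $\Gamma$ consist of coordinatewise multiplication, the swap, and $(a,b)\mapsto(a,a)$. Then (R), (L) and (P) hold. Let $\B$ have universe $\{0,w,s_1,s_2,\dots\}$, with $s_ns_n=s_n$ and all other products $0$. Maps of the form $(\sigma,U)$ separate its points, so $\B\in\CB$. The set
\[
A=(S\times S)\cup\{(w,w)\}\cup\{\,(s_n,w),(w,s_n)\mid n\geq1\,\}
\]
is a subuniverse of $\PG(\B)$ containing the diagonal. Each $x\in\D(\A)$ equals $\PF y|_A$, where $x(b,b)=(y(b),y(b))$, so $\B$ is an envelope of $\A$. Each $y\in\D(\B)$ satisfies $y(s_n)=y(0)$ for all but at most one $n$. Hence $(s_n,w)$ converges to $(0,w)\notin A$. By Theorem~\ref{thm:criterion}, $\PG(\N)$ is not dualisable.
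\end{ex}

Nor can (R) be weakened to (L). Here we use the familiar argument for the non-dualisability of implication algebras, a result of Davey and Werner \cite{DW}.

\begin{ex}\label{ex:L}
Let $\N$ be $\{0,1,2\}$ with all operations of positive arity. Being primal, it is strongly dualised by the discrete set \cite[Section~4.1]{CD}. Identify $S=\{0,1\}\times\{2\}$ with $\{0,1\}$. Let $\Gamma$ define all operations on $N^2$ which restrict on $S$ to term operations of $(\{0,1\};\to)$. Then (M) holds because $v$ is a projection on $S$, and (L) holds because $S$ misses the diagonal.

The non-zero sequences in $S^{\mathbb N}$ form an algebra $\A\in\CA$. Let $a^n$ be the sequence whose only $1$ is in position $n$, and let $x\in\D(\A)$. If $x(a^m)=x(a^n)$ with $m\neq n$, then for every $p$,
\[
x(a^m\vee a^p)=x((a^m\to a^n)\to a^p)=x((a^m\to a^m)\to a^p)=x(a^p).
\]
By symmetry, only one value is repeated in the sequence $(x(a^n))$. Call it $\alpha(x)$. The map $\alpha$ is the limit of the evaluations at the $a^n$. It is continuous, being determined by $x(a^1),\dots,x(a^{10})$. It is $0$ on every coordinate projection, so it is not an evaluation. Thus $\PG(\N)$ is not dualisable.
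\end{ex}

Totality of $\NT$ is needed too. The symmetric group $S_3$ is strongly dualisable \cite{DQ}, but Corollary~\ref{cor:groups} will show that $\PF_{\Gamma_1}(S_3)$ is not dualisable.

\section{Base algebras in congruence modular varieties}\label{sec:cm}

Theorem~\ref{thm:test} refers to all algebras in $\CB$. In this section we replace it, for finite $\N$ with $\V(\N)$ congruence modular, by conditions on $\N$ itself. We first prove that the conditions give strong dualisability (Proposition~\ref{prop:suff}), and then that they are necessary (Proposition~\ref{prop:nec}).

We need the following facts about a congruence modular variety. For the first two see \cite[Chapters~3--5]{FM}.
\begin{itemize}
\item[(F1)] The commutator is symmetric, distributes over joins, and satisfies $[\theta,\psi]\leq\theta\wedge\psi$. In a quotient algebra, the commutator of the images of $\theta$ and $\psi$ is the image of $[\theta,\psi]$. If $t$ is a term, $a\mathrel\theta b$, the tuples $c,c'$ are $\theta$-related entrywise, and $t(a,c)=t(b,c)$, then $(t(a,c'),t(b,c'))\in[\theta,\theta]$.
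\item[(F2)] There is an idempotent ternary term $d$ with the following property. Each abelian algebra in the variety carries an abelian group for which $d(x,y,z)=x-y+z$ and each basic operation is a group homomorphism plus a constant. Conversely, an algebra whose operations have this form is abelian.
\item[(F3)] If a congruence $\theta$ of $\B\times\C$ relates $(b,c)$ to $(b',c)$, then it relates $(b,c')$ to $(b',c')$ for every $c'$.
\end{itemize}
Fact (F3) is the instance $((\theta\wedge\eta_C)\vee\eta_B)\wedge\eta_C=\theta\wedge\eta_C$ of the modular law, where $\eta_B,\eta_C$ are the projection kernels.

Let $\K$ be a finite algebra in a congruence modular variety. We call a congruence $\beta$ of $\K$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $\Q=\K/\beta$ is abelian;
\item[(A2)] there is a term $w$ of arity $m\geq3$ such that $w(a,\dots,a,b,a,\dots,a)=a$ for all $(a,b)\in\beta$ and every position of $b$;
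\item[(A3)] $\K\times\Q\in\ISP(\K)$.
\end{itemize}
We write $\bar a$ for the image in $Q^n$ of $a\in K^n$. An \emph{affine form} is a map $Q^n\to Q$ given by $g\mapsto\sum n_jg_j$, where the $n_j$ are integers with sum $1$. Affine forms are homomorphisms, and they are generated from the projections by $x-y+z$. The idea of factoring through boundedly many of them comes from Gillibert \cite{Gi} and Kearnes and Szendrei \cite{KS}. We need only the following version.

\begin{lem}\label{lem:cosets}
Let $C$ and $C'$ be disjoint cosets of subgroups $U$ and $U'$ of $Q^n$. Then $C$ and $C'$ have disjoint images under some tuple of at most $|Q|+1$ affine forms.
\end{lem}

\begin{proof}
For $c\in C$ and $c'\in C'$ we have $c-c'\notin U+U'$. So some character $\chi\colon Q^n\to\mathbb R/\mathbb Z$ takes distinct constant values on $C$ and $C'$. Write $\chi(g)=\sum\chi_j(g_j)$, and partition the indices into at most $|Q|$ blocks $I$ according to the character $\chi_j$. The forms $g_1$ and $g_1+\sum_{j\in I}(g_j-g_1)$ determine each sum $\sum_{j\in I}g_j$, and hence determine $\chi(g)$.
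\end{proof}

By an \emph{$\ell$-test} on $\K^n$ we mean a tuple $\tau$ of at most $\ell$ coordinate projections and at most $\ell$ maps $a\mapsto\lambda(\bar a)$, with $\lambda$ an affine form.

\begin{lem}\label{lem:tests}
Assume {\upshape(A1)} and {\upshape(A2)}. There is a number $\ell$ such that, for all $n\geq1$ and all $\A\leq\K^n$:
\begin{itemize}
\item[(a)] if $b\in K^n\setminus A$, then $\tau(b)\notin\tau(A)$ for some $\ell$-test $\tau$;
\item[(b)] if $h\colon\A\to\K$ is a homomorphism, then $\ker(\tau|_A)\leq\ker h$ for some $\ell$-test $\tau$.
\end{itemize}
\end{lem}

\begin{proof}
(a) We run the argument of Baker and Pixley \cite{BP} inside a block. Call a set $J$ of indices \emph{matched} if some $a\in A$ has $\bar a=\bar b$ and $a|_J=b|_J$. Suppose that $j_1,\dots,j_m\in J$ are distinct and that $a^p$ matches $J\setminus\{j_p\}$ for each $p$. Then $w(a^1,\dots,a^m)$ matches $J$. Since $b\notin A$, some $J$ with $|J|<m$ is therefore unmatched. The set $\{\,\bar a\mid a\in A,\ a|_J=b|_J\,\}$ omits $\bar b$. By (F2) it is closed under $x-y+z$, so it is empty or a coset. Take the projections indexed by $J$ and, in the latter case, the forms which Lemma~\ref{lem:cosets} supplies for this coset and $\{\bar b\}$.

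(b) Let $\theta=\ker h$, let $\gamma$ be the kernel of $a\mapsto\bar a$ on $\A$, and let $\eta_j$ be the projection kernels on $\A$. We first show that $[\varphi,\varphi]=\varphi$ for each congruence $\varphi\leq\gamma$. Let $(a,b)\in\varphi$. Changing the $j$th argument of $w(a,\dots,a)$ to $b$ leaves the value unchanged. By (F1), the same is true modulo $[\varphi,\varphi]$ when the first $j-1$ arguments have already been changed to $b$. Hence $a=w(a,\dots,a)$ and $b=w(b,\dots,b)$ are related by $[\varphi,\varphi]$.

Now let $\mu,\nu\leq\gamma$ and put $\psi=(\theta\vee\mu)\wedge(\theta\vee\nu)$. Then
\[
\psi\wedge\mu=[\psi\wedge\mu,\psi\wedge\mu]\leq[\mu,\theta\vee\nu]\leq\theta\vee(\mu\wedge\nu).
\]
Modularity gives $\psi=\theta\vee(\psi\wedge\mu)$, so $\psi=\theta\vee(\mu\wedge\nu)$. By induction,
\[
\bigwedge_{j=1}^n\bigl(\theta\vee(\gamma\wedge\eta_j)\bigr)=\theta.
\]
As $\theta$ has at most $|K|$ blocks, it is already the meet over a set $J$ of at most $|K|$ indices. Thus $\bar a=\bar a'$ and $a|_J=a'|_J$ together imply $h(a)=h(a')$.

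For $c\in K^J$ and $p\in K$, the set
\[
C_{c,p}=\{\,\bar a\mid a\in A,\ a|_J=c,\ h(a)=p\,\}
\]
is empty or a coset, and we have just seen that $C_{c,p}\cap C_{c,p'}=\varnothing$ for $p\neq p'$. Apply Lemma~\ref{lem:cosets} to each such pair of cosets. The resulting forms, at most $|K|^{|K|+2}(|Q|+1)$ in number, and the projections indexed by $J$ make up the required test.
\end{proof}

We shall use the Duality Compactness Theorem of Willard and Z\'adori \cite[Theorem~2.2.11]{CD}: if an alter ego of finite type for a finite algebra $\K$ yields a duality on the finite members of $\ISP(\K)$, then it dualises $\K$. The last step of the next proof is a direct form of the `enough total algebraic operations' argument of \cite{LMW}.

\begin{prop}\label{prop:suff}
A finite algebra $\K$ which lies in a congruence modular variety and has an admissible congruence is strongly dualised by an alter ego of finite type.
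\end{prop}

\begin{proof}
By (A3) there is an embedding $\iota\colon\K\times\Q\to\K^s$ with $s\geq1$ finite. Take $\ell$ from Lemma~\ref{lem:tests} and put $q=\max\{4s,\ell(s+1)\}$. Let $\KT$ carry all compatible relations, operations and partial operations of arity at most $q$.

Let $\A\in\ISP(\K)$ be finite. If $\D(\A)$ is empty, the only map on it is an evaluation. Otherwise list $\D(\A)$ as $x^1,\dots,x^n$, and use this list to regard $\A$ as a subalgebra of $\K^n$. A morphism $\D(\A)\to\KT$ is then an element $b\in K^n$ which agrees with some member of $A$ on any $q$ coordinates. We must show that $b\in A$.

Every homomorphism $\A\to\K$ is now a projection. So for each affine form $\lambda$ there is an $s$-tuple $J_\lambda$ of indices such that
\begin{equation}\label{eq:form}
c|_{J_\lambda}=\iota(c_1,\lambda(\bar c))
\end{equation}
for all $c\in A$. We claim that \eqref{eq:form} also holds for $c=b$. If $\lambda$ is the $j$th projection, compare $b$ with an element of $A$ agreeing with it at $1$, $j$ and $J_\lambda$. Suppose that the claim holds for $\lambda^1,\lambda^2,\lambda^3$, and let $\lambda=\lambda^1-\lambda^2+\lambda^3$. Choose $a\in A$ agreeing with $b$ on the four associated $s$-tuples. Since $\iota$ is one-to-one, $a_1=b_1$ and $\lambda^p(\bar a)=\lambda^p(\bar b)$ for $p=1,2,3$. So $\lambda(\bar a)=\lambda(\bar b)$, and \eqref{eq:form} for $a$ gives \eqref{eq:form} for $b$. This proves the claim.

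It follows that on $A\cup\{b\}$ the value of any $\ell$-test $\tau$ is determined by at most $\ell(s+1)$ coordinates. Hence $\tau(b)\in\tau(A)$ for every $\ell$-test, and $b\in A$ by Lemma~\ref{lem:tests}(a). By the Duality Compactness Theorem, $\KT$ dualises $\K$.

Now let $\A\in\ISP(\K)$ be arbitrary, let $X$ be a separating closed substructure of $\D(\A)$, and let $h\in\D(\A)$. If $\A$ is trivial then $h$ is given by a nullary operation and lies in $X$, so assume otherwise. The components of the maps
\[
(p,p')\mapsto\iota(p,\bar p'),\qquad
\bigl(\iota(p,g),\iota(p',g'),\iota(p'',g'')\bigr)\mapsto\iota(p,g-g'+g'')
\]
are (partial) operations of $\KT$. By induction on $\lambda$, for $x=(x^1,\dots,x^n)\in X^n$ the components of $a\mapsto\iota\bigl(x^1(a),\lambda(\overline{x(a)})\bigr)$ lie in $X$.

Given a finite subalgebra $F$ of $\A$, choose $x$ to be one-to-one on $F$ and apply Lemma~\ref{lem:tests}(b) to $x(F)$. We find that
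\[
Z_F=\Bigl\{\,(y^1,\dots,y^q)\in X^q\Bigm|\bigwedge\nolimits_j\ker(y^j|_F)\leq\ker(h|_F)\,\Bigr\}
\]
is non-empty. These sets are closed, and they form a down-directed family because $\A$ is locally finite. By compactness they have a common point $(y^1,\dots,y^q)$. Then $h$ factors through $(y^1,\dots,y^q)\colon\A\to\K^q$ by a compatible partial operation, so $h\in X$. By Lemma~\ref{lem:basic}(b) the duality is strong.
\end{proof}

\begin{prop}\label{prop:nec}
Let $\N$ be a finite algebra in a congruence modular variety. If $\ISP(\N)$ has closed subalgebras, then $\beta=[1,1]$ is an admissible congruence of $\N$.
\end{prop}

\begin{proof}
Condition (A1) holds by (F1). For the others we need the following observation.
\begin{itemize}
\item[$(*)$] Let $y\colon\N^I\to\N$ be a homomorphism. For all but finitely many $j\in I$, the value of $y$ is never altered by changing the $j$th entry of its argument within a $\beta$-block.
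\end{itemize}
To prove it, put $\theta=\ker y$. Let $\eta_j$ be the congruence of agreeing at $j$, and $\rho_j$ that of agreeing off $j$. There are only finitely many congruences above $\theta$. So for all but finitely many $j$ there is $i\neq j$ with $\theta\vee\rho_i=\theta\vee\rho_j$. As $\rho_i\wedge\rho_j=0$, we then have $[\rho_j,\rho_j]\leq[\rho_j,\theta\vee\rho_i]\leq\theta$. Since $\rho_j\vee\eta_j=1$, the preimage of $\beta$ under the $j$th projection is $[\rho_j,\rho_j]\vee\eta_j$, by (F1). By modularity its meet with $\rho_j$ is $[\rho_j,\rho_j]$. This proves $(*)$.

For (A2), take $I=\beta\times\mathbb N$. Let $b\in N^I$ have entry $p$ at each index $((p,p'),n)$. Let $a^n$ agree with $b$, except that it has entry $p'$ at each index $((p,p'),n)$ with this particular $n$. By $(*)$, the sequence $(a^n)$ converges to $b$ in the weak topology of $\N^I$. The subalgebra it generates is closed, so $b=w(a^1,\dots,a^m)$ for some term $w$, and we may take $m\geq3$. Reading this equation at the indices with $n\leq m$ gives (A2).

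Suppose that (A3) fails, and put $\Q=\N/\beta$. Then two distinct elements of $\N\times\Q$ are identified by all homomorphisms to $\N$. They must have the form $(p,g)$ and $(p,g+e)$ with $e\neq0$. Applying the polynomial $z\mapsto d(z,(p,g),(p,\bar p))$, we may assume that $g=\bar p$. Choose $p^+,p^-\in N$ with images $\bar p+e$ and $\bar p-e$.

Let $C$ be the set of those sequences $a\in N^{\mathbb N}$ which are eventually constant, with value $a_\infty$ say, and satisfy
\[
\sum_j(\bar a_j-\bar a_\infty)=0.
\]
By (F2), $C$ is a subuniverse. It omits $b=(p^-,p,p,\dots)$. For $j>1$, it contains the sequence $b^j$ obtained from $b$ by changing the $j$th entry to $p^+$.

Let $y\colon\N^{\mathbb N}\to\N$ be a homomorphism. Define a homomorphism $\varphi_j\colon\N^2\to\N^{\mathbb N}$ by letting $\varphi_j(z,z')$ have $z'$ in position $j$ and $z$ elsewhere. By $(*)$, for all large $j$ the map $y\varphi_j$ factors through $\N\times\Q$. Hence $y\varphi_j(p,p)=y\varphi_j(p,p^+)$, and (F3) gives $y(b)=y(b^j)$. So $(b^j)$ converges to $b$, and $C$ is not closed. This contradiction proves (A3).
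\end{proof}

\begin{thm}[Modular Transfer Theorem]\label{thm:cm}
Let $\N$ be a finite algebra in a congruence modular variety. The following are equivalent:
\begin{itemize}
\item[(i)] for every $k$ and every $\Gamma$ satisfying {\upshape(R)}, the algebra $\PG(\N)$ is strongly dualised by an alter ego of finite type;
\item[(ii)] $\PF_{\Gamma_1}(\N)$ is dualisable;
\item[(iii)] $\ISP(\N)$ has closed subalgebras;
\item[(iv)] for $\beta=[1,1]$, some term of $\N$ is a near-unanimity operation on every $\beta$-block, and $\N\times\N/\beta\in\ISP(\N)$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). Theorem~\ref{thm:test} gives (ii)$\Rightarrow$(iii), and Proposition~\ref{prop:nec} gives (iii)$\Rightarrow$(iv).

Assume (iv), let $\Gamma$ satisfy (R), and put $\Q=\N/\beta$. The algebra $\M=\PG(\N)$ has $\N^k$ as a term reduct, so it has Day terms and $\V(\M)$ is congruence modular. We check that the kernel of the surjection $\M\to\PG(\Q)$ is admissible. Each operation of $\PG(\Q)$ is a homomorphism plus a constant with respect to the group $Q^k$, which gives (A1). By (R), the coordinatewise action of the term in (iv) is a term operation, which gives (A2). Finally $\M\times\PG(\Q)\cong\PG(\N\times\Q)\in\ISP(\M)$, which is (A3). Proposition~\ref{prop:suff} now yields (i).
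\end{proof}

Dualisability of $\N$ is not assumed in (iii) or (iv); it follows, on taking $k=1$. The equivalence of (i) and (ii) extends to every finite $\N$ such that $\V(\N)$ omits the tame congruence types $\mathbf 1$ and $\mathbf 5$. Indeed, (ii) makes $\N$ dualisable, Moore \cite{Mo} has shown that such an $\N$ then has a cube term, and a cube term implies modularity \cite{BIM}.

When $\V(\N)$ is congruence distributive we have $\beta=1$, and (iv) asks just for a near-unanimity term. By \cite{DHM} this is equivalent to dualisability, so in this case transfer never fails. For groups the situation is quite different. Every finite group with abelian Sylow subgroups is dualisable (see \cite{KS}), but we have the following.

\begin{coro}\label{cor:groups}
For a finite group $\N$, the algebra $\PF_{\Gamma_1}(\N)$ is dualisable if and only if $\N$ is abelian.
\end{coro}

\begin{proof}
If $\N$ is abelian then $\beta=0$, and (iv) holds with a projection as the term. Otherwise the derived subgroup is a $\beta$-block containing a non-trivial cyclic group. A non-trivial abelian group has no near-unanimity term, so (iv) fails.
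\end{proof}

\section{Dualities for the generated varieties}\label{sec:var}

Under (L), (M) and (P), if $\CB$ is a variety then so is $\CA$ \cite[Corollary~2.2]{CP}. Under (D) this can fail, and Cabrer and Priestley use two sorts to reach the variety. We close by showing that, for finite $\N$, the variety can be reached with neither (P) nor (D).

For a finite set $\CM$ of finite algebras, the multisorted dual $\D(\A)$ of $\A\in\ISP(\CM)$ is the disjoint union of the spaces $\Hom(\A,\K)$ for $\K\in\CM$. Compatible relations are subalgebras of finite products of members of $\CM$, and compatible partial operations are homomorphisms from these into members of $\CM$; see \cite[Chapter~7]{CD}. Lemma~\ref{lem:basic} holds with the same proof, once $\K^X$ is replaced by $\prod_{\K\in\CM}\K^{X_\K}$, where $X_\K$ is the sort of $X$ indexed by $\K$.

Assume (R) and (M). Each $\A\in\V(\M)$ has the form $\C/\theta$ with $\C\in\CA$. Lemma~\ref{lem:coord}, applied to $\theta\leq\C^2$, shows that $\theta$ is a product of congruences $\theta_i$ of the $\C_i$. So $A=A_1\times\dots\times A_k$, where $\A_i=\C_i/\theta_i\in\V(\N)$. The proof of that lemma shows that homomorphisms within $\V(\M)$ act coordinatewise.

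For the rest of the section, $\N$ is finite and is strongly dualised by a total alter ego $\NT=(N;G,R,\Tp)$. We let $\CM$ be the finite set of quotients of subalgebras of $\M$.

\begin{lem}\label{lem:varlift}
Let $\A\in\V(\M)$. Every homomorphism $y\colon\A_i\to\N$ has the form $\omega x_i$, for some $\K\in\CM$ and homomorphisms $x\colon\A\to\K$ and $\omega\colon\K_i\to\N$.
\end{lem}

\begin{proof}
Write $\A=\C/\theta$ as above. By Lemma~\ref{lem:lift} there is $z\colon\C\to\M$ such that $z_i$ is the composite of $\C_i\to\A_i$ with $y$. Put $\psi=\ker z$. Then $\C/(\theta\vee\psi)$ is a quotient of both $\A$ and $z(\C)$, so we may take it as $\K$, with $x$ the quotient map. Since $\theta_i\leq\psi_i$, and $\theta\vee\psi$ is the transitive closure of $\theta\cup\psi$, we have $(\theta\vee\psi)_i=\psi_i$. So $z_i$ induces the required map $\omega$ on $\K_i=\C_i/\psi_i$.
\end{proof}

\begin{thm}[Strong Transfer Theorem for Varieties]\label{thm:var}
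Let $\N$ be a finite algebra which is strongly dualised by a total alter ego and satisfies $\V(\N)=\ISP(\N)$. Let $\Gamma$ satisfy {\upshape(R)} and {\upshape(M)}. Then $\V(\PG(\N))=\ISP(\CM)$, and the compatible relations and partial operations on $\CM$ (including the nullary ones) yield a multisorted strong duality on this variety.
\end{thm}

\begin{proof}
Let $\A\in\V(\M)$. Each $\A_i$ is in $\ISP(\N)$, so Lemma~\ref{lem:varlift} shows that $\D(\A)$ separates the points of $A$. This proves the first assertion.

Let $\alpha$ be a morphism from $\D(\A)$ to the alter ego. It is continuous and agrees with an evaluation on each finite set. By Lemma~\ref{lem:varlift}, $(x,\omega)\mapsto\omega x_i$ is a continuous map from the compact space
\[
\bigsqcup_{\K\in\CM}\Hom(\A,\K)\times\Hom(\K_i,\N)
\]
onto $\Hom(\A_i,\N)$. Hence $\omega x_i\mapsto\omega(\alpha(x)_i)$ is well defined, approximable and continuous. It is therefore evaluation at some $a_i\in A_i$. Since the maps $\omega$ separate the points of each $K_i$, the map $\alpha$ is evaluation at $(a_1,\dots,a_k)$. So we have a duality.

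Let $X$ be a separating closed substructure of $\D(\A)$. Closure under the partial operations means that $X$ contains each member of $\D(\A)$ which factors through finitely many members of $X$. The set $Y_i$ of all maps $\omega x_i$ with $x\in X$ is closed in $\Hom(\A_i,\N)$ and separates the points of $A_i$.

We claim that $Y_i$ is closed under $G$. Let $g\in G$ be $n$-ary, let $x^1,\dots,x^n\in X$, and put $\varphi=\bigwedge_j\ker x^j$. Any map $g(\omega^1x^1_i,\dots,\omega^nx^n_i)$ factors through $(\A/\varphi)_i$. Lemma~\ref{lem:varlift}, applied to $\A/\varphi$, expresses it as $\omega x_i$ with $\varphi\leq\ker x$. Then $x\in X$, which proves the claim. By Lemma~\ref{lem:basic}(b), $Y_i=\Hom(\A_i,\N)$.

Finally let $h\colon\A\to\K$ with $\K\in\CM$. Each of the finitely many maps $\omega h_i$ lies in the corresponding $Y_i$, and so is determined by a member of $X$. Together these maps determine $h$. Hence $h\in X$, and the duality is strong.
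\end{proof}

\end{document}
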